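\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[The Adjugate and Poncelet Polygons]{The Adjugate Matrix, Compressed Multiplication Operators and Poncelet Polygons}
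\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'{i}nez--Finkelshtein, Simanek and Simon identified the completely non-unitary matrix contractions of defect one with the compressed multiplication operators of orthogonal polynomials on the unit circle (OPUC). We prove this by taking norms in the equation $(z-A)\adj(z-A)=\det(z-A)$. The same calculation classifies these matrices and diagonalizes their rank one unitary dilations, and the Poncelet property of the numerical range follows. No theorem about OPUC or functional models is assumed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Poncelet discovered in 1813 that a polygon inscribed in one ellipse and circumscribed about another never comes alone: it belongs to a continuous family. In 1998, Gau--Wu \cite{GW1998} and Mirman \cite{Mirman} found such families around the numerical ranges of certain matrices.

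Let $\calH$ be a Hilbert space of finite dimension $n\ge1$, with inner product linear in the second variable, and let $\bbD$ be the open unit disk. An operator $A$ on $\calH$ is of class $S_n$ if $\norm{A}\le 1$, no eigenvalue of $A$ lies on $\partial\bbD$, and $1-A^*A$ has rank one. Its numerical range is $N(A)=\{\jap{h,Ah}:\norm{h}=1\}$. Two facts about this class are basic; see the survey \cite{GW2003}.

\begin{oldtheorem}\label{TA}
The characteristic polynomial sets up a bijection between unitary equivalence classes in $S_n$ and monic polynomials of degree $n$ whose zeros lie in $\bbD$.
\end{oldtheorem}

\begin{oldtheorem}\label{TB}
If $A\in S_n$, each point of $\partial\bbD$ is a vertex of an $(n+1)$-gon inscribed in $\partial\bbD$ and circumscribed about $N(A)$. These polygons intersect in $N(A)$.
\end{oldtheorem}

Mart\'{i}nez--Finkelshtein, Simanek and Simon \cite{MFSS} explained both facts through OPUC. Their key theorem says that each $A\in S_n$ is a copy of multiplication by $z$, compressed to the polynomials of degree less than $n$ in some $L^2(\partial\bbD,d\mu)$. They prove it twice, once by reflecting a GGT matrix and once by an induction that imitates the inverse Szeg\H{o} recursion. To reach Theorems \ref{TA} and \ref{TB} they then add the Geronimus--Wendroff theorem \cite{Ger} and the theory of paraorthogonal polynomials.

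There are other routes. Arlinski\u{\i}, Golinski\u{\i} and Tsekanovski\u{\i} \cite{AGT} obtain a related CMV model from characteristic functions. The shortest earlier route we know is the model of Rota \cite{Rota} and Sz.-Nagy--Foias \cite{SNF}, in which one shows that $A^k\to0$, sums a telescoping series and applies Parseval's identity. That argument is tied to Lebesgue measure, so the dilations behind Theorem \ref{TB} need a second one, such as Clark's theorem \cite{Clark} (see \cite{CGP}) or the direct construction of Bercovici--Timotin \cite{BT}.

We replace all this by one finite calculation, Lemma \ref{L4.1}. It uses no induction, special basis, limit or series, and it applies to \emph{every} measure for which $\det(z-A)$ is an orthogonal polynomial. An absolutely continuous measure gives the key theorem of \cite{MFSS} and Theorem \ref{TA}. A measure with $n+1$ atoms gives a unitary dilation, already in diagonal form, and so Theorem \ref{TB}. The map and the pointwise identity in the lemma are forms of classical ones, credited after its proof. Our contribution is to notice that orthogonality alone turns the identity into an isometry, an argument we have not found in the literature.

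Section \ref{s2} fixes notation and Section \ref{s3} states the results, which are Theorems 1--6 of \cite{MFSS}. (We do not treat Theorems 7--9 there, which concern Verblunsky coefficients and interlacing zeros.) Section \ref{s4} proves the lemma, and Section \ref{s5} deduces the structure of $S_n$. Sections \ref{s6} and \ref{s7} deal with dilations and the numerical range. Beyond undergraduate analysis and linear algebra, we quote only the Toeplitz--Hausdorff theorem, which says that $N(A)$ is convex \cite{GR}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Little OPUC We Need}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $\calP_k$ for the polynomials of degree at most $k$, and $[z^k]p$ for the coefficient of $z^k$ in $p$. By a \emph{measure} we mean a finite positive measure $\mu$ on $\partial\bbD$ with at least $n+1$ points in its support, so that $\calP_n$ embeds in $L^2(d\mu)$. It is \emph{non-trivial} if its support is infinite.

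Exactly one monic polynomial $\Phi_n$ of degree $n$ is orthogonal to $\calP_{n-1}$. The \emph{compressed multiplication operator} $A^\mu$ acts on $\calP_{n-1}\subset L^2(d\mu)$ by multiplying by $z$ and projecting back to $\calP_{n-1}$. Multiplying $\mu$ by a positive constant changes neither $\Phi_n$ nor $A^\mu$, so we may normalize $\mu$ as we please.

Given a monic $\Phi$ of degree $n$, we say that $\mu$ \emph{fits} $\Phi$ if $\Phi\perp\calP_{n-1}$ and $\norm{\Phi}=1$. Equivalently,
\begin{equation}\label{2.1}
 \int \overline{\Phi}\,p\,d\mu=[z^n]p\qquad\text{for all }p\in\calP_n .
\end{equation}
Every measure fits its own $\Phi_n$ after rescaling. The two examples we need are the Bernstein--Szeg\H{o} measures \cite{OPUC1} and the measures of Szeg\H{o} quadrature \cite{JNT}.

\begin{lemma}\label{L2.1}
Let $\Phi$ be monic of degree $n$.

\textup{(a)} If the zeros of $\Phi$ lie in $\bbD$, then $d\mu_\Phi=|\Phi(e^{i\theta})|^{-2}\,d\theta/2\pi$ fits $\Phi$.

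\textup{(b)} Let $Q=\prod_{j=1}^{n+1}(z-w_j)$ with distinct $w_j\in\partial\bbD$, and suppose that each $r_j=\Phi(w_j)/Q'(w_j)$ is positive. Then $\sum_j r_j|\Phi(w_j)|^{-2}\delta_{w_j}$ fits $\Phi$.
\end{lemma}

\begin{proof}
In (a), the integral in \eqref{2.1} is the mean of $p/\Phi$ over $\partial\bbD$. This function is analytic on $|z|\ge1$, infinity included, so the mean is its value at infinity, $[z^n]p$. In (b), the integral is $\sum_j p(w_j)/Q'(w_j)$, which is $[z^n]p$ by Lagrange interpolation.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The theorems are numbered as in \cite{MFSS}. The first three contain Theorem \ref{TA}, and the second is the central one.

\begin{theorem}\label{T1}
For any measure $\mu$, we have $A^\mu\in S_n$ and $\det(z-A^\mu)=\Phi_n(z)$.
\end{theorem}

\begin{theorem}\label{T2}
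If $A\in S_n$, then $A$ is unitarily equivalent to $A^\mu$ for a non-trivial probability measure $\mu$. One may take $\mu$ proportional to $\mu_\Phi$, where $\Phi(z)=\det(z-A)$.
\end{theorem}

\begin{theorem}\label{T3}
Any $n$ points of $\bbD$, repetitions allowed, are the eigenvalues of $A^\mu$ for some non-trivial probability measure $\mu$. Two operators in $S_n$ (in particular, two of the form $A^\mu$) are unitarily equivalent if their characteristic polynomials agree.
\end{theorem}

Now fix $A\in S_n$ with characteristic polynomial $\Phi(z)=\prod_{k=1}^n(z-a_k)$. Put $\Phi^*(z)=\prod_{k=1}^n(1-\bar a_kz)$, and define the paraorthogonal polynomials
\begin{equation}\label{3.1}
 Q_\lambda(z)=z\Phi(z)-\bar\lambda\,\Phi^*(z),\qquad\lambda\in\partial\bbD .
\end{equation}
A \emph{rank one unitary dilation} of $A$ is a unitary operator on $\calH\oplus\bbC e$, with $\norm{e}=1$, whose compression to $\calH$ is $A$. We identify dilations that differ only by the phase of $e$.

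\begin{proposition}\label{P3.1}
The rank one unitary dilations of $A$ form a family $\{U_\lambda\}_{\lambda\in\partial\bbD}$ with $\det(z-U_\lambda)=Q_\lambda(z)$. Each $U_\lambda$ has $n+1$ distinct eigenvalues, and no eigenvector is orthogonal to $e$. Each point of $\partial\bbD$ is an eigenvalue of exactly one $U_\lambda$.
\end{proposition}

Let $w_1,\dots,w_{n+1}$ be the eigenvalues of $U_\lambda$ in cyclic order, with indices read modulo $n+1$. Let $\eta_j$ be corresponding unit eigenvectors and $m_j=|\jap{\eta_j,e}|^2>0$. The next two theorems contain Theorem \ref{TB}.

\begin{theorem}\label{T4}
For $j\ne k$, the set $N(A)$ contains the point
\begin{equation}\label{3.2}
 \zeta_{jk}=\frac{m_kw_j+m_jw_k}{m_j+m_k}.
\end{equation}
The point $\zeta_j=\zeta_{j,j+1}$ is the only point of $N(A)$ on the line through $w_j$ and $w_{j+1}$. Thus $|\zeta_j-w_j|/|\zeta_j-w_{j+1}|=m_j/m_{j+1}$, and the product of these $n+1$ ratios is $1$.
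\end{theorem}

\begin{theorem}\label{T5}
The set $N(U_\lambda)$ is the convex polygon with vertices $w_j$, and
\begin{equation}\label{3.3}
 N(A)=\bigcap_{\lambda\in\partial\bbD}N(U_\lambda).
\end{equation}
If $n\ge2$, then $\partial N(A)$ is a regular real analytic simple closed curve of positive curvature, so it is strictly convex. All sides of all the polygons are tangent to it, and the points of tangency fill it.
\end{theorem}

For $n=1$, the set $N(A)$ is a point and the polygons are the chords through it. The last theorem is the partial fraction formula of Daepp, Gorkin and Mortini \cite{DGM}, in the spectral form given in \cite{MFSS}.

\begin{theorem}\label{T6}
For each $\lambda\in\partial\bbD$,
\begin{equation}\label{3.4}
 \sum_{j=1}^{n+1}\frac{m_j}{z-w_j}=\frac{\Phi(z)}{Q_\lambda(z)} .
\end{equation}
Conversely, every probability measure on $\partial\bbD$ whose support has exactly $n+1$ points equals $\sum_jm_j\delta_{w_j}$ for some $A\in S_n$ and $\lambda\in\partial\bbD$.
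\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Taking Norms in Cramer's Rule}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A\in S_n$ and $\Phi(z)=\det(z-A)$. Since $1-A^*A\ge0$ has rank one, there is a linear functional $\ell$ on $\calH$ with
\begin{equation}\label{4.1}
 \norm{h}^2-\norm{Ah}^2=|\ell(h)|^2 .
\end{equation}
The adjugate $\adj(z-A)=\Phi(z)(z-A)^{-1}$ commutes with $A$. Its entries are cofactors of $z-A$, so they lie in $\calP_{n-1}$. We may therefore define a linear map $W:\calH\to\calP_{n-1}$ by
\[
 (Wh)(z)=\ell\bigl(\adj(z-A)h\bigr).
\]

\begin{lemma}\label{L4.1}
For all $h\in\calH$,
\begin{equation}\label{4.2}
 z\,Wh=WAh+\ell(h)\Phi .
\end{equation}
If $\mu$ is any measure that fits $\Phi$, then $W$ is unitary from $\calH$ onto $\calP_{n-1}\subset L^2(d\mu)$, and $WAW^{-1}=A^\mu$.
\end{lemma}

\begin{proof}
Put $g=\adj(z-A)h$, so that
\begin{equation}\label{4.3}
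 zg=Ag+\Phi(z)h .
\end{equation}
Applying $\ell$ gives \eqref{4.2}. Taking squared norms in \eqref{4.3} when $|z|=1$, and using \eqref{4.1}, gives
\begin{equation}\label{4.4}
 |Wh|^2=\norm{g}^2-\norm{Ag}^2=|\Phi|^2\norm{h}^2+2\re\bigl(\overline{\Phi}\,\jap{h,Ag}\bigr).
\end{equation}
As a function of $z$, the quantity $\jap{h,Ag}$ lies in $\calP_{n-1}$, so the last term integrates to zero. Hence $\int|Wh|^2d\mu=\norm{h}^2$, and $W$ is onto because both spaces have dimension $n$. Projecting \eqref{4.2} to $\calP_{n-1}$ gives $A^\mu W=WA$.
\end{proof}

\begin{remarks}
1. The function $Wh/\Phi=\sum_{k\ge0}\ell(A^kh)z^{-k-1}$ is the image of $h$ in the classical model \cite{Rota,SNF}, written outside the disk. Divided by $|\Phi|^2$, equation \eqref{4.4} is the usual factorization of the operator Poisson kernel; see \cite{Chalendar}. Clearing denominators shows that the cross term vanishes for every measure that fits $\Phi$.

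2. The lemma gives $\norm{Wh+c\Phi}^2=\norm{h}^2+|c|^2$. So all measures that fit $\Phi$ induce the same inner product on $\calP_n$, and have the same monic orthogonal polynomials up to degree $n$. The uniqueness part of the Geronimus--Wendroff theorem is thus a by-product here, where in \cite{MFSS} it is an input.
\end{remarks}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$S_n$ = Compressed Multiplication via the Adjugate}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem \ref{T1}]
For $p\in\calP_{n-1}$, let $c=[z^{n-1}]p$. Then $zp-c\Phi_n\in\calP_{n-1}$, so
\[
 A^\mu p=zp-c\Phi_n,\qquad \norm{p}^2-\norm{A^\mu p}^2=|c|^2\norm{\Phi_n}^2 .
\]
The first equation says that in the basis $1,z,\dots,z^{n-1}$, the operator $A^\mu$ is the companion matrix of $\Phi_n$. The second says that it is a contraction and that $1-(A^\mu)^*A^\mu$ has rank one. If $A^\mu p=wp$ with $|w|=1$, the second equation gives $c=0$. The first then gives $(z-w)p=0$, so $p=0$.
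\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The zeros of $\Phi$ lie in $\bbD$, so $\mu_\Phi$ fits $\Phi$ by Lemma \ref{L2.1}(a). Apply Lemma \ref{L4.1}, and rescale $\mu_\Phi$ to have mass one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Phi$ be the monic polynomial with the given zeros. By Lemma \ref{L2.1}(a) and Theorem \ref{T1}, it is the characteristic polynomial of $A^{\mu_\Phi}$. By Theorem \ref{T2}, every operator in $S_n$ with this characteristic polynomial is unitarily equivalent to $A^{\mu_\Phi}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dilations and $M$-functions}\label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now apply Lemma \ref{L4.1} to a discrete measure. Its atoms are located as in \cite{DGM}. The Blaschke product $b=z\Phi/\Phi^*$ has modulus one on $\partial\bbD$, so $b(e^{it})=e^{i\psi(t)}$ with $\psi$ real analytic on $\bbR$. Logarithmic differentiation gives, at $z=e^{it}$,
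\begin{equation}\label{6.1}
 \psi'(t)=\frac{zb'(z)}{b(z)}=1+\sum_{k=1}^n\frac{1-|a_k|^2}{|z-a_k|^2}>0 .
\end{equation}
Each of the $n+1$ terms has mean one, so $\psi$ increases by $2\pi(n+1)$ over a period. Therefore $Q_\lambda=\Phi^*\,(b-\bar\lambda)$ has $n+1$ distinct zeros $w_j$ on $\partial\bbD$. It has no others, being monic of degree $n+1$. Moreover,
\[
 r_j:=\frac{\Phi(w_j)}{Q_\lambda'(w_j)}=\frac{b(w_j)}{w_jb'(w_j)}>0 .
\]
By Lemma \ref{L2.1}(b), the measure $\mu_\lambda=\sum_jr_j|\Phi(w_j)|^{-2}\delta_{w_j}$ fits $\Phi$.

\begin{proof}[Proof of Proposition \ref{P3.1}]
The space $L^2(d\mu_\lambda)$ has dimension $n+1$, so it equals $\calP_{n-1}\oplus\bbC\Phi$. By Lemma \ref{L4.1}, the map $h+ce\mapsto Wh+c\Phi$ identifies it with $\calH\oplus\bbC e$. Let $U_\lambda$ be multiplication by $z$. Equation \eqref{4.2} reads
\begin{equation}\label{6.2}
 U_\lambda h=Ah+\ell(h)e,\qquad h\in\calH,
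\end{equation}
so $U_\lambda$ is a unitary dilation of $A$. Its eigenvalues are the $w_j$, and $\eta_j$ is supported at $w_j$. Hence $\det(z-U_\lambda)=Q_\lambda$ and
\begin{equation}\label{6.3}
 m_j=\mu_\lambda(\{w_j\})\,|\Phi(w_j)|^2=r_j>0 .
\end{equation}
A point $w\in\partial\bbD$ is an eigenvalue precisely when $\bar\lambda=b(w)$.

Let $U$ be any rank one unitary dilation. By \eqref{4.1}, the linear functionals $h\mapsto\jap{e,Uh}$ and $\ell$ have the same modulus. After a change in the phase of $e$ they are equal, and $U$ obeys \eqref{6.2}. Since $\det U_\lambda=(-1)^{n+1}Q_\lambda(0)=(-1)^n\bar\lambda$, we can choose $\lambda$ with $\det U_\lambda=\det U$. The unitary $U_\lambda^{-1}U$ then fixes $\calH$ pointwise and has determinant one, so it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
By \eqref{6.3}, the $m_j$ are the residues of $\Phi/Q_\lambda$, which proves \eqref{3.4}.

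Conversely, given a probability measure $\sum_jr_j\delta_{w_j}$ with $n+1$ atoms, put $Q=\prod_j(z-w_j)$ and $\Phi=Q\sum_jr_j/(z-w_j)$. Then $\Phi$ is monic of degree $n$ and $r_j=\Phi(w_j)/Q'(w_j)$. Let $\mu$ be the measure of Lemma \ref{L2.1}(b). By Theorem \ref{T1}, $A^\mu$ lies in $S_n$ and has characteristic polynomial $\Phi$. Multiplication by $z$ on $L^2(d\mu)$ is a rank one unitary dilation of $A^\mu$ with characteristic polynomial $Q$. So $Q=Q_\lambda$ for some $\lambda$, and $m_j=r_j$ by \eqref{6.3}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Numerical Range}\label{s7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

With the dilations in diagonal form, Theorem \ref{T4} follows by testing on a vector in the span of two eigenvectors. This idea is the one used in \cite{GW2003,BT,MFSS}.

\begin{proof}[Proof of Theorem \ref{T4}]
For a unit vector $h\in\calH$, put $f=Wh/\Phi$ and $t_i=m_i|f(w_i)|^2$. Lemma \ref{L4.1} for $\mu_\lambda$ gives
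\begin{equation}\label{7.1}
 \jap{h,Ah}=\sum_i t_iw_i,\qquad \sum_it_i=1,\qquad\sum_im_if(w_i)=0,
\end{equation}
where the last equation says that $\Phi\perp Wh$. Since $W$ maps onto $\calP_{n-1}$, there is, up to phase, exactly one unit $h$ with $t_i=0$ for all $i\ne j,k$. It is the one for which $Wh$ is a multiple of
\begin{equation}\label{7.2}
 \frac{Q_\lambda(z)}{(z-w_j)(z-w_k)} .
\end{equation}
For this $h$, the last equation in \eqref{7.1} gives $m_jt_j=m_kt_k$, so $\jap{h,Ah}=\zeta_{jk}$.

If $k=j+1$, the other vertices lie strictly on one side of the line through $w_j$ and $w_k$. So $\sum_i t_iw_i$ lies on that line only for this $h$. The ratios are read off from \eqref{3.2}, and their product telescopes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Since $U_\lambda$ is diagonal, $N(U_\lambda)$ is the convex hull of the $w_j$, and it contains $N(A)$ by \eqref{7.1}.

We label the sides of the polygons by their outward normals $e^{i\theta}$. By \eqref{6.1}, for each real $\theta$ there is a unique $\tau=\tau(\theta)\in(0,\pi)$ with
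\[
 \psi(\theta+\tau)-\psi(\theta-\tau)=2\pi .
\]
The function $\tau$ is $2\pi$-periodic, and it is real analytic by the implicit function theorem. The points $e^{i(\theta\pm\tau)}$ are consecutive zeros of $Q_\lambda$, where $\bar\lambda=b(e^{i(\theta+\tau)})$, and every side of every polygon arises in this way. Put $s(\theta)=\cos\tau(\theta)$. Then
\begin{equation}\label{7.3}
 N(A)\subset N(U_\lambda)\subset\{z:\re(e^{-i\theta}z)\le s(\theta)\}.
\end{equation}
By Theorem \ref{T4}, the edge of this half plane meets $N(A)$ in exactly one point, which we call $\zeta(\theta)$. So the half planes in \eqref{7.3} are all the supporting half planes of the compact convex set $N(A)$. Their intersection is $N(A)$, which proves \eqref{3.3}. Every boundary point lies on a support line, so the points $\zeta(\theta)$ fill $\partial N(A)$.

It remains to show that this curve is regular when $n\ge2$. We use the standard second order perturbation formula for an extreme eigenvalue (compare \cite{Fiedler}), and include its proof. Let $v(\theta)$ be the vector obtained by applying $W^{-1}$ to \eqref{7.2}, with $w_j,w_k=e^{i(\theta\pm\tau)}$, and normalizing. The map $W$ does not depend on $\lambda$, so $v$ is real analytic in $\theta$, and $\zeta=\jap{v,Av}$. The Hermitian operator
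\[
 L(\theta)=s(\theta)-\re(e^{-i\theta}A)
\]
obeys $L\ge0$ and $\jap{v,Lv}=0$, so $Lv=0$. Also $L'=s'-\im(e^{-i\theta}A)$ and $L+L''=s+s''$. Differentiating $Lv=0$ twice gives
\[
 L'v+Lv'=0,\qquad L''v+2L'v'+Lv''=0 .
\]
Take inner products with $v$. The first equation gives $\jap{v,L'v}=0$, so
\begin{equation}\label{7.4}
 \zeta=e^{i\theta}(s+is'),\qquad\zeta'=ie^{i\theta}(s+s'').
\end{equation}
The second gives
\[
 s+s''=\jap{v,L''v}=-2\jap{L'v,v'}=2\jap{Lv',v'}\ge0 .
\]
Suppose equality holds at some $\theta$. Then $Lv'=0$, so $Lv=L'v=0$, which means that $Av=\zeta v$. By \eqref{4.2}, $(z-\zeta)Wv=\ell(v)\Phi$. As $n\ge2$, the polynomial $Wv$ vanishes at a third vertex, where $\Phi$ does not. Hence $\ell(v)=0$, and so $Wv=0$, a contradiction.

Thus $s+s''>0$. By \eqref{7.4}, $\im(e^{-i\theta_0}\zeta(\theta))$ is strictly increasing on $|\theta-\theta_0|\le\pi/2$ for each $\theta_0$, so $\zeta$ is one-to-one on $\bbR/2\pi\bbZ$. It is a regular analytic parametrization of $\partial N(A)$, with radius of curvature $s+s''$. Its tangent direction $ie^{i\theta}$ is that of the corresponding side.
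\end{proof}

\begin{remark}
In \cite{MFSS}, analyticity of $\partial N(A)$ is obtained by exhibiting an analytic parametrization. The last three paragraphs of the proof establish the further fact that the derivative of our parametrization never vanishes. They are not needed for Theorem \ref{TB}.
\end{remark}

\end{document}
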